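\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\W}{\mathbf{W}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title[Coarse isomorphism and cusps]{A torsion-free relatively hyperbolic group is coarsely isomorphic to a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a torsion-free relatively hyperbolic group, with its bi-invariant word metric, is isomorphic as a coarse group to the free product of its peripheral subgroups and a free group of rank two. For virtually nilpotent peripheral subgroups we obtain a complete classification: the only invariants are those first Betti numbers of the cusps which are at least two. For example, two hyperbolic link groups are coarsely isomorphic precisely when the links have the same number of components.
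\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group $G$ has a natural metric which is invariant on both sides. Fix a finite generating set, let $\|g\|$ be the least number of conjugates of generators and their inverses needed to write $g$, and declare $\|g^{-1}h\|$ to be the distance from $g$ to $h$. Another generating set gives a bi-Lipschitz equivalent metric. In a free group $\|g\|$ counts the letters which must be erased from $g$ before the rest cancels \cite{BGKM}. This geometry is very different from that of the Cayley graph. The infinite dihedral group is bounded, the Heisenberg group is quasi-isometric to $\Z^2$, and a homomorphism between nonabelian free groups of finite rank is a quasi-isometry only if it is an isomorphism \cite{KL}.

With this metric $G$ is a coarse group in the sense of Leitner and Vigolo \cite{LV}. A map $\varphi:G\to G'$ is a \emph{coarse homomorphism} if the distance from $\varphi(gh)$ to $\varphi(g)\varphi(h)$ is bounded. It is a \emph{coarse isomorphism} if some coarse homomorphism is inverse to it up to bounded distance, and it is then a quasi-isometry of the bi-invariant metrics.

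The basic problem is to classify groups up to coarse isomorphism. Leitner and Vigolo raised it for free groups \cite[Question 10.2.4]{LV}, and K\k{e}dra and Libman asked the corresponding question for quasi-isometries \cite{KL}. Minasyan, Sisto and Vigolo showed that in a torsion-free acylindrically hyperbolic group the metric is fine enough to tell outer automorphisms from inner ones \cite{MSV}. Our subject is the classification of negatively curved groups with cusps. We first reduce the problem to the cusps themselves.

\begin{bigtheorem}\label{main}
Let $G$ be a finitely generated, torsion-free, noncyclic group which is hyperbolic relative to proper, infinite, finitely generated subgroups $P_1,\ldots,P_k$, where $k\geq0$. Then $G$ is coarsely isomorphic to $P_1*\cdots*P_k*F_2$. Moreover, its coarse isomorphism class is determined by those of $P_1,\ldots,P_k$.
\end{bigtheorem}

It remains to ask how much of the peripheral structure is really remembered. If every $P_i$ is virtually nilpotent, let $\mathfrak b(G)$ be the multiset of those first Betti numbers $b_1(P_i)$ which are at least $2$.

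\begin{bigtheorem}\label{classification}
Let $G$ and $G'$ be as in Theorem \ref{main}, with virtually nilpotent peripheral subgroups. Then $G$ and $G'$ are coarsely isomorphic if and only if $\mathfrak b(G)=\mathfrak b(G')$.
\end{bigtheorem}

This classifies the torsion-free lattices in simple Lie groups of rank one, the nonelementary torsion-free geometrically finite Kleinian groups, and the nonabelian limit groups. For instance, the fundamental group of an orientable hyperbolic $3$-manifold of finite volume remembers the number of cusps and nothing else. Every hyperbolic knot group is coarsely isomorphic to $\Z^2*\Z$, but not to $\Z^2*\Z^2$ or to a free group. The case $k=0$ includes the two questions about free groups mentioned above. Part of the argument needs much less than relative hyperbolicity.

\begin{bigtheorem}\label{absorption}
Every finitely generated, torsion-free, acylindrically hyperbolic group $G$ is coarsely isomorphic to $G*F_2$.
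\end{bigtheorem}

We do not know whether torsion can be allowed in these theorems, or whether $\mathfrak b(G)$ is an invariant of quasi-isometry alone.

The isomorphisms come from matching words so that the matching respects inversion and survives cutting, up to a few errors. Matchings of this kind were used for groups of infinite words by Conner, Hojka and Meilstrup \cite[Lemma 15]{CHM} and by Corson \cite{Cor}. There any finite number of errors is allowed, while here the number must be uniformly bounded. Replacement maps on free groups also appear in work of Hartnick and Schweitzer \cite{HS}.

To write group elements as words we construct a relative version of the canonical representatives of Rips and Sela \cite{RS} which works for all triangles at once. Such global constructions were given for cubulated hyperbolic groups in \cite{LS} and for residually finite hyperbolic groups in \cite{PSZ}. Dahmani \cite{Dah} treated finitely many triangles at a time in the relative case. Our construction adapts the nice couples of Rivera-Letelier \cite{RL} from complex dynamics, and the resulting chains behave like the standard paths of \cite{BBFS}. The invariant $\mathfrak b(G)$ is detected by almost-representations in $SO(3)$ similar to those of Rolli \cite{Ro}.

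Section \ref{background} collects standard facts, and Section \ref{strategy} sets up the combinatorics of words. Section \ref{markers} constructs markers in a hyperbolic space. These are used in Section \ref{words} to turn a group into a set of words, and in Section \ref{letters} to make the letters peripheral. Section \ref{cusps} recovers the cusps, and Section \ref{conclusion} assembles the proofs.

\section{Background on norms and hyperbolic spaces}\label{background}

\subsection{Coarse homomorphisms}

A \emph{normed group} is a group with a conjugation-invariant norm and the associated bi-invariant metric. A finitely generated group always carries the norm defined in the introduction. We write $u\approx v$ when the distance between two expressions is bounded independently of their variables. By bi-invariance, boundedly many such relations may be multiplied together.

A map $\varphi$ from any group to a normed group is a coarse homomorphism if $\varphi(gh)\approx\varphi(g)\varphi(h)$. The best bound is its \emph{defect}. Then $\varphi(g^{-1})\approx\varphi(g)^{-1}$, and $\varphi$ is bounded on any product of boundedly many conjugates of a set on which it is bounded. Thus a coarse homomorphism on a finitely generated group is Lipschitz up to an additive constant.

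\begin{lemma}\label{cancel}
Let $\psi$ be a map from a finite free product, or from a free group with a given basis, to a normed group. Suppose that $\psi(g^{-1})\approx\psi(g)^{-1}$, and that $\psi(gh)\approx\psi(g)\psi(h)$ whenever the normal form of $gh$ is the concatenation of those of $g$ and $h$. For a free product, suppose also that $\psi$ is a coarse homomorphism on each factor. Then $\psi$ is a coarse homomorphism, with defect at most a universal multiple of the implied constants.
\end{lemma}

\begin{proof}
Write $g=usw$, $h=w^{-1}s'v$ and $gh=u(ss')v$ in normal form, with $s,s'$ in one factor or both absent, and expand.
\end{proof}

\begin{lemma}\label{nilpotent}
A finitely generated, torsion-free, virtually nilpotent group $P$ is coarsely isomorphic to $\Z^{b_1(P)}$.
\end{lemma}

\begin{proof}
It suffices to show that $[P,P]$ is bounded. Let $N$ be a nilpotent normal subgroup of finite index. Then $[N,N]$ is bounded \cite[Theorem 5.8]{BGKM}. Modulo $[N,N]$, every element of $[N,P]$ is a product of commutators $[x_s,s]$, one for each generator $s$ of $P$, and each of these has norm at most $2$. Finally $P/[N,P]$ is central-by-finite, so $[N,P]$ has finite index in $[P,P]$ by Schur's theorem.
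\end{proof}

\subsection{Hyperbolic spaces}\label{hyperbolic}

In a hyperbolic graph $X$ we write $d$ for the metric, $[x,y]$ for a geodesic, and $(x|y)_w$ for the Gromov product. We take an integer $\delta\geq1$ for which the following standard facts hold (see \cite[Chapter III.H]{BH}).
\begin{enumerate}[(H1)]
\item $(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta$ and $d(w,[x,y])\leq(x|y)_w+\delta$.
\item If $u,v$ are within $\rho$ of $[x,y]$, then every point of $[u,v]$ farther than $\rho+2\delta$ from both $u$ and $v$ is within $2\delta$ of $[x,y]$.
\item If $(v_{i-1}|v_{i+1})_{v_i}\leq\kappa$ and $d(v_i,v_{i+1})\geq2\kappa+10\delta$ for all $i$, then $(v_i|v_k)_{v_j}\leq\kappa+2\delta$ whenever $i<j<k$.
\end{enumerate}

A torsion-free acylindrically hyperbolic group has a hyperbolic Cayley graph, possibly of infinite valence, on which it acts acylindrically and nonelementarily \cite[Theorem 1.2]{O3}. There are pairwise noncommensurable loxodromic elements $h_1,h_2,h_3$, each generating its maximal elementary subgroup. Their cosets have \emph{bounded overlap}: for each $\rho$, the $\rho$-neighbourhoods of two distinct cosets $g\langle h_i\rangle$ and $g'\langle h_j\rangle$ meet in a set of uniformly bounded diameter. See \cite[Propositions 2 and 6]{BF} and \cite[Section 6]{DGO}.

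\subsection{Relatively hyperbolic groups}\label{relative}

Let $G$ be as in Theorem \ref{main}. It is acylindrically hyperbolic \cite{O3}. The \emph{cusped graph} is obtained from a Cayley graph by attaching a combinatorial horoball along each coset $gP_i$ \cite[Section 3]{GM}. It is locally finite and hyperbolic, $G$ acts freely on it, and its vertices of depth $0$ are the elements of $G$. A geodesic between two points of a horoball stays uniformly close to a path which goes vertically into the horoball, crosses at most three horizontal edges, and returns vertically \cite[Lemmas 3.10 and 3.26]{GM}.

We use two results of Osin. If $g$ is loxodromic, the maximal cyclic subgroup containing $g$ may be added to the peripheral family \cite[Corollary 1.7]{O2}. Also, if $G$ is hyperbolic relative to a finite family $\mathcal R$ and $S$ is a finite generating set, then the kernel of
$$F(S)*\mathop{*}_{R\in\mathcal R}R\longrightarrow G$$
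is normally generated by finitely many relators. An element of this kernel which has length $n$ over $S\cup\bigcup_{R\in\mathcal R}R$ is a product of $O(n)$ conjugates of relators and their inverses \cite{O1}.

\section{A strategy for constructing coarse isomorphisms}\label{strategy}

We will pass through several sets of words which are not groups. Instead of giving them metrics, we record which functions on them should count as coarse homomorphisms.

\begin{definition}
A \emph{system} is a set $W$ together with, for every normed group $H$, a class of functions $W\to H$ called \emph{good}. An \emph{equivalence} of systems is a bijection under which the good functions correspond. We write $W\cong W'$ if one exists.

A set $W$ \emph{lies over} a finitely generated group $G$ if it comes with a map $p:W\to G$ having coarsely dense image. It is then a system, in which $f$ is good when $f\approx\varphi\circ p$ for some coarse homomorphism $\varphi$.
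\end{definition}

\begin{lemma}\label{yoneda}
If a set over $G$ is equivalent to a set over $G'$, then $G$ and $G'$ are coarsely isomorphic.
\end{lemma}

\begin{proof}
Let $\beta$ be the equivalence. Since $p$ and $p'$ are good, $p'\beta\approx\varphi p$ and $p\approx\varphi'p'\beta$ for coarse homomorphisms $\varphi,\varphi'$. So $\varphi'\varphi$ and $\varphi\varphi'$ are close to the identity on coarsely dense sets, and hence everywhere.
\end{proof}

An \emph{alphabet over} $(G_1,\ldots,G_k)$ is a countable set $Y=Y_1\sqcup\cdots\sqcup Y_k$, with $Y_i$ lying over $G_i$, together with a fixed-point-free involution $y\mapsto\bar y$ which preserves each $Y_i$ and satisfies $p(\bar y)=p(y)^{-1}$. A function on $Y$ is good if it is good on each $Y_i$. Fix a countably infinite set $\Lambda$ of \emph{labels}, also with a fixed-point-free involution. On a sequence, the bar reverses the order and bars each entry.

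\begin{definition}
Let $\W(Y)$ be the set of words $w=\lambda_0y_1\lambda_1\cdots y_n\lambda_n$ with $n\geq1$, $y_i\in Y$ and $\lambda_i\in\Lambda$. A function $f$ on $\W(Y)$ is good if
\begin{enumerate}[(W1)]
\item $f(\bar w)\approx f(w)^{-1}$;
\item $f(w)\approx f(\lambda_0y_1\cdots\lambda_i)\,f(\lambda_iy_{i+1}\cdots\lambda_n)$ for $0<i<n$;
\item $f(\lambda y\lambda')\approx\psi(y)$ for some good function $\psi$ on $Y$.
\end{enumerate}
\end{definition}

By (W2) and (W3), changing one label of $w$ changes $f(w)$ by a bounded amount.

\begin{lemma}\label{independence}
Up to equivalence, $\W(Y)$ depends only on the coarse isomorphism classes of $G_1,\ldots,G_k$.
\end{lemma}

\begin{proof}
We first make the fibres of $p$ infinite. Identify $\Lambda$ with $\N\times\Lambda\times\N$, respecting involutions, where $(m,\lambda,n)$ is sent to $(n,\bar\lambda,m)$. Let each inner label of a word hand its two numbers to the adjacent letters. At the left end use a bijection $\Lambda\to\Lambda\times\N$, and at the right end its mirror image. This gives a bijection $\W(Y)\to\W(\N\times Y\times\N)$, where $p(m,y,n)=p(y)$. It commutes with the bar, and with the splitting in (W2) up to the label and numbers at the splitting point. So it is an equivalence.

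Now let $Y$ and $Y'$ have infinite fibres, and let $\varphi:G_i\to G_i'$ be a coarse isomorphism. For some $K$, each $y\in Y_i$ has infinitely many $y'\in Y_i'$ with $p'(y')$ within $K$ of $\varphi p(y)$, and conversely. A back-and-forth construction on the pairs $\{y,\bar y\}$ gives a bijection $\beta:Y_i\to Y_i'$ which commutes with the bar and has $p'\beta\approx\varphi p$. Apply these bijections letter by letter.
\end{proof}

We may therefore write $\W(G_1,\ldots,G_k)$. Letters over the trivial group can be regarded as letters over $1\in G_1$, so
\begin{equation}\label{trivial}
\W(G_1,\ldots,G_k,1)\cong\W(G_1,\ldots,G_k)\qquad(k\geq1).
\end{equation}

The next lemma lets us break letters into smaller letters. A \emph{string} is a nonempty finite sequence in $Y$, a \emph{substring} is a consecutive part of it, and a \emph{junction} is a gap between two consecutive entries. Let $F(Y)$ be the free group in which $\bar y=y^{-1}$.

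\begin{lemma}\label{regroup}
Let $Y$ and $\Lan$ be alphabets. Suppose that $\Lan$ is a set of strings in $Y$, with the induced bar, which contains $Y$ and is closed under taking substrings. Assume the following.
\begin{enumerate}[(G1)]
\item Every good $\psi$ on $\Lan$ is good on $Y$, and satisfies $\psi(\ell\ell')\approx\psi(\ell)\psi(\ell')$ for $\ell\ell'\in\Lan$.
\item Every coarse homomorphism on $F(Y)$ which is good on $Y$ is good on $\Lan$.
\end{enumerate}
Assume also that in each string some junctions are \emph{marked}, compatibly with the bar, so that for some $K$ the following hold.
\begin{enumerate}[(M1)]
\item When a string is cut in two, the marks of the pieces agree with those of the whole at all but $K$ junctions.
\item A substring containing no marked junction belongs to $\Lan$.
\item A substring belonging to $\Lan$ contains at most $K$ marked junctions.
\end{enumerate}
Then $\W(\Lan)\cong\W(Y)$.
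\end{lemma}

\begin{proof}
A \emph{labelling} of a string puts an element of $\Lambda$ at each end and an element of $\Lambda\cup\{0\}$ at each junction, where $\bar0=0$. The junctions with nonzero labels are \emph{cuts}, and they divide the string into \emph{blocks}. A block is \emph{dirty} if it contains a marked junction, marks always being computed in the whole string. Partition $\Lambda$ into an infinite bar-invariant set $\Lambda_o$ of \emph{ordinary} labels and distinct labels $\alpha_n,\bar\alpha_n$ for $n\geq1$. Put $\alpha_0=0$. Consider the following sets of labelled strings.
\begin{itemize}
\item In $W_3=\W(\Lan)$, all blocks belong to $\Lan$.
\item In $W_2$, in addition, every cut adjacent to a dirty block is ordinary.
\item In $W_1$, there is no dirty block.
\item In $W_0=\W(Y)$, every junction is a cut.
\end{itemize}
By (M2) we have $W_1\subseteq W_2$. We define bijections $W_3\to W_2\to W_1\to W_0$ which commute with the bar and change only the labels at junctions.

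For the first, apply a fixed bar-preserving bijection $\Lambda\to\Lambda_o$ at every cut adjacent to a dirty block.

For the second, call one member of each pair $\{\ell,\bar\ell\}$ in $\Lan$ positive and the other negative. The ordinary cuts divide a labelled string into \emph{sections}. A section has \emph{level} $n\geq0$ if
\begin{itemize}
\item its string $\ell$ belongs to $\Lan$ and contains a marked junction;
\item its unmarked junctions all carry $0$; and
\item its marked junctions all carry $\alpha_n$ if $\ell$ is positive, and $\bar\alpha_n$ if $\ell$ is negative.
\end{itemize}
In $W_2$ the dirty blocks are exactly the sections of level $0$. So raising every level by one, and leaving sections with no level alone, is a bijection $W_2\to W_1$.

For the third, choose for all $y'\neq\bar y$ a bijection $\theta_{y,y'}:\Lambda\cup\{0\}\to\Lambda$, in such a way that $\theta_{\bar y',\bar y}(\bar\lambda)=\overline{\theta_{y,y'}(\lambda)}$. This is possible since $(\bar y',\bar y)\neq(y,y')$. Apply $\theta_{y,y'}$ at each unmarked junction with adjacent letters $y,y'$. Here $y'\neq\bar y$ by (M2), because no element of $\Lan$ is fixed by the bar.

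Let $\beta:W_3\to W_0$ be the composite. Suppose $w,w'\in W_j$, where the string of $w'$ is an initial or terminal substring of that of $w$. Suppose their labels and marks agree at all but $e$ junctions of $w'$. Then along this substring all but $2e+2$ of the blocks of either word are shared with the other, labels and marks included, and the same is true of sections. The first bijection and its inverse change a cut according to the two adjacent blocks. The second and its inverse act on each section separately, and change at most $K$ labels in it by (M3). The third and its inverse act on each junction separately. So in every case the images agree at all but a number of junctions bounded in terms of $e$ and $K$. By (M1) we conclude:
\begin{quote}
$\beta$ and $\beta^{-1}$ commute with splitting a word at a cut, up to changing boundedly many labels.
\end{quote}

Let $f$ be good on $W_3$. By (G1), inserting a cut changes $f$ by a bounded amount. Two elements of $W_3$ which differ at boundedly many junctions can be compared through a labelling which has the cuts of both, so their values are close. Thus $f\beta^{-1}$ satisfies (W2). It satisfies (W1) by symmetry and (W3) by (G1).

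Conversely let $f$ be good on $W_0$. Then $f\beta$ satisfies (W1) and (W2). Given a reduced string $u$, let $u^\circ\in W_0$ have labels $\theta_{y,y'}(0)$ at its junctions and a fixed label at its ends. Put $\psi(u)=f(u^\circ)$ and $\psi(1)=1$. By Lemma \ref{cancel}, $\psi$ is a coarse homomorphism on $F(Y)$. It is good on $Y$, and so on $\Lan$ by (G2). For $\ell\in\Lan$, the word $\beta(\lambda\ell\lambda')$ differs from $\ell^\circ$ only at the ends and at the at most $K$ marked junctions. Hence $f\beta(\lambda\ell\lambda')\approx\psi(\ell)$, which is (W3).
\end{proof}

\begin{lemma}\label{cyclic}
For $k\geq0$ we have $\W(G_1,\ldots,G_k,\Z)\cong\W(G_1,\ldots,G_k,1)$.
\end{lemma}

\begin{proof}
Let $Y'$ be an alphabet over $(G_1,\ldots,G_k)$. Put $Y=Y'\sqcup\{c,\bar c\}$, with $c$ over the trivial group, and $\Lan=Y'\sqcup\{c^n,\bar c^n:n\geq1\}$, with $c^n$ over $n\in\Z$. Mark every junction other than those of the form $cc$ or $\bar c\bar c$, and apply Lemma \ref{regroup}.
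\end{proof}

\section{Markers in a hyperbolic space}\label{markers}

In this section a torsion-free group $G$ acts by isometries on a hyperbolic graph $X$, and $T\geq1000\delta$. An ordered pair of vertices $\sigma_0=(a_0,b_0)$ is \emph{aperiodic} if $d(a_0,b_0)\geq4T$ and no nontrivial element of $G$ moves both vertices by at most $4T$. Fix such a pair.

The \emph{markers} are the pairs $g\sigma_0$, of sign $+$, and $g\bar\sigma_0$, of sign $-$, where the bar reverses a pair. We call $g$ the \emph{centre}. Since $G$ has no involutions, a marker determines its centre and its sign. For a marker $\sigma=(a,b)$ put
$$B_r(\sigma)=\{y:(a|y)_b\leq r\delta\},\qquad A_r(\sigma)=B_r(\bar\sigma).$$
Say that $\sigma$ \emph{lies along} $[x,y]$ if $x\in A_7(\sigma)$ and $y\in B_7(\sigma)$. By (H1), $a$ and $b$ are then within $10\delta$ of points $a_*$ and $b_*$ of $[x,y]$, with $a_*$ coming first. If $\sigma'=(a',b')$ also lies along $[x,y]$, is different from $\sigma$, and has $a_*'$ after $a_*$, we say that $\sigma'$ \emph{follows} $\sigma$.

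\begin{lemma}\label{follow}
Distinct markers lying along one geodesic have $d(a_*,a_*')>T$. If $\sigma'$ follows $\sigma$, then $\bar\sigma$ follows $\bar\sigma'$ and $b\notin B_7(\sigma')$. Moreover, for $r\leq6$,
\begin{equation}\label{shadow}
B_7(\sigma')\cap B_r(\sigma)\neq\emptyset\quad\Longrightarrow\quad B_7(\sigma')\subseteq B_{r+1}(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
If $d(a_*,a_*')\leq T$, then $d(a,a')$ and $d(b,b')$ are at most $2T$. If $\sigma'=h\sigma$, aperiodicity gives $h=1$. If $\sigma'=h\bar\sigma$, then $h^2$ moves $a$ and $b$ by at most $4T$. So $h=1$ and $d(a,b)\leq2T$, which is false.

Let $\sigma'$ follow $\sigma$. Then $b_*'$ comes more than $T-40\delta$ after $b_*$, so $\bar\sigma$ follows $\bar\sigma'$. Also $d(b,b')$ and $(a'|b)_{b'}$ are at least $T-70\delta$, and in particular $b\notin B_7(\sigma')$. For $y\in B_7(\sigma')$, (H1) gives $(b|y)_{b'}\leq8\delta$, and hence $(y|b')_b\geq T-78\delta$. So any $y_1,y_2\in B_7(\sigma')$ have $(y_1|y_2)_b\geq T/2$. If $y_1\in B_r(\sigma)$, then (H1) gives $(a|y_2)_b\leq(r+1)\delta$.
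\end{proof}

The sets $B_r(\sigma)$ are nested only up to an error, which we now remove. Let $S(\sigma)$ be the set of markers $\tau$ which follow $\sigma$ and have $a\in A_7(\tau)$. Let $B(\sigma)$ be the smallest set which contains $B_4(\sigma)$, and which contains $B_6(\tau)$ whenever $\tau\in S(\sigma)$ and it meets $B_6(\tau)$. Put $A(\sigma)=B(\bar\sigma)$.

\begin{lemma}
We have $B_4(\sigma)\subseteq B(\sigma)\subseteq B_5(\sigma)$.
\end{lemma}

\begin{proof}
Call a finite family in $S(\sigma)$ connected if the intersection graph of its sets $B_6(\tau)$ is connected. We claim that the union of these sets then lies in $B_7(\tau_0)$, where $\tau_0$ is a member whose second point is nearest to $a$.

We argue by induction on the size of the family. Remove $\tau_0$, and consider a component of what remains. Its union $U$ lies in $B_7(\tau_1)$ for a member $\tau_1$, and meets $B_6(\tau_0)$ in a point $y$. Both $\tau_0$ and $\tau_1$ lie along $[a,y]$, so $\tau_1$ follows $\tau_0$ by the choice of $\tau_0$. By \eqref{shadow} we get $U\subseteq B_7(\tau_0)$, proving the claim.

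Every point of $B(\sigma)\setminus B_4(\sigma)$ lies in such a union which meets $B_4(\sigma)$. Apply \eqref{shadow} to $\sigma$ and $\tau_0$.
\end{proof}

Say that $\sigma$ \emph{separates $x$ from $y$} if $x\in A(\sigma)$ and $y\in B(\sigma)$. Such a marker lies along $[x,y]$, and in particular $A(\sigma)\cap B(\sigma)=\emptyset$. The markers separating $x$ from $y$, listed in their order along $[x,y]$, form a finite sequence which we call the \emph{chain} of $(x,y)$. Given three vertices $x,y,z$, the \emph{leg at $x$} consists of the markers which separate $x$ from both $y$ and $z$.

\begin{lemma}\label{chains}
The following hold.
\begin{enumerate}[(i)]
\item If $a$ and $b$ are within $2\delta$ of points which occur in this order on $[x,y]$, then the marker $(a,b)$ separates $x$ from $y$.
\item If $\sigma$ precedes $\sigma'$ in a chain, then $B_6(\sigma')\subseteq B(\sigma)$ and $A_6(\sigma)\subseteq A(\sigma')$.
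\item Write $\sigma<\sigma'$ if $\sigma$ precedes $\sigma'$ in some chain. This is a $G$-invariant partial order. If $\sigma\leq\sigma'$, then the interval $[\sigma,\sigma']$ is the chain of $(a,b')$.
\item There is $K$ such that, for all $x,y,z$, the chain of $(x,y)$ consists of the leg at $x$, then at most $K$ markers, and then the reverse of the leg at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $x\in A_4(\sigma)$ and $y\in B_4(\sigma)$.

For (ii), let the chain be that of $(x,y)$. Since $x\in A_7(\sigma)\cap A_5(\sigma')$, applying \eqref{shadow} to the reversed markers gives $a\in A_6(\sigma')$. So $\sigma'\in S(\sigma)$. As $y\in B(\sigma)\cap B_6(\sigma')$, the definition of $B(\sigma)$ gives the first inclusion. The second is symmetric.

For (iii), note that $B(\sigma')\subseteq B(\sigma)$ is strict, since $b\notin B(\sigma')$. So the order within every chain is given by strict inclusion. If $\sigma<\sigma'<\sigma''$, then by (ii) all three separate $a$ from $b''$, and transitivity follows. In the same way, every marker in $[\sigma,\sigma']$ separates $a$ from $b'$. By Lemma \ref{follow} there is no room along $[a,b']$ for a marker before $\sigma$ or after $\sigma'$.

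For (iv), let $\sigma_1<\cdots<\sigma_n$ be the chain, with $\sigma_i=(a_i,b_i)$. By (ii), the markers with $z\in B(\sigma_i)$ form an initial segment, which is the leg at $x$. Those with $z\in A(\sigma_i)$ form a terminal segment, which is the reversed leg at $y$. If $d(x,b_i)\leq(y|z)_x-50\delta$, then $(y|z)_{b_i}\geq50\delta$. Hence $z\in B_6(\sigma_i)$ by (H1), and all earlier markers belong to the leg at $x$ by (ii). The symmetric statement holds at $y$ when $d(y,a_i)\leq(x|z)_y-50\delta$. Since $(y|z)_x+(x|z)_y=d(x,y)$, the markers satisfying neither inequality lie in a ball of bounded radius. Their number is bounded by Lemma \ref{follow}.
\end{proof}

\section{Turning a group into a set of words}\label{words}

In this section we prove the following.

\begin{lemma}\label{groupwords}
If $G$ is finitely generated, torsion-free and acylindrically hyperbolic, then $\W(G)$ is equivalent to a set lying over $G$.
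\end{lemma}

Take the Cayley graph $X$ and the elements $h_1,h_2,h_3$ of Section \ref{hyperbolic}, put $T=1000\delta$, and let $m$ be a large integer. All bounds on distances in $X$ below are independent of $m$. By bounded overlap and (H3), a path made of long runs along cosets of the groups $\langle h_i\rangle$, with consecutive runs in distinct cosets, is a quasi-geodesic with bounded constants.

In particular $[h_1^{-2m},h_2^{2m}]$ has vertices $a_0$ and $b_0$ at bounded distance from $h_1^{-m}$ and $h_2^m$. An element which moves $a_0$ and $b_0$ by at most $4T$ moves all of $[a_0,b_0]$ a bounded distance. By bounded overlap it lies in $\langle h_1\rangle\cap\langle h_2\rangle=\{1\}$. So $\sigma_0=(a_0,b_0)$ is aperiodic.

Let $\Gr$ be the directed graph with vertices $+$ and $-$ whose edges are the $G$-orbits of covering pairs $\sigma<\sigma'$. Such an edge goes from the sign of $\sigma$ to the sign of $\sigma'$. By Lemma \ref{chains}(iii), the directed paths in $\Gr$ are exactly the orbits of pairs $\sigma\leq\sigma'$. For such a path $\pi$, let $\bar\pi$ be the orbit of $(\bar\sigma',\bar\sigma)$, and let $p(\pi)=t^{-1}t'$, where $t,t'$ are the centres. Then $p$ is multiplicative and $p(\bar\pi)=p(\pi)^{-1}$. Let $Y$ be the set of paths from $-$ to $+$.

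\begin{claim}\label{dense}
The set $Y$ is an alphabet over $G$.
\end{claim}

\begin{proof}
A path in $Y$ fixed by the bar would have $p(\pi)=1$. This would mean $\bar\sigma_0<\sigma_0$, which is impossible.

To prove density, let $g\in G$. After multiplying by a fixed power of $h_3$ if necessary, we may assume that $g$ is far from $1$ in $X$. The product $(h_1^{2m}|h_3h_1^{2m})_1$ is bounded. So by (H1) there are $u^{-1},v\in\{1,h_3\}$ for which $(u^{-1}h_1^{2m}|g)_1$ and $(vh_1^{2m}|g^{-1})_1$ are bounded. Put $g'=h_1^{-2m}ugvh_1^{2m}$. By (H3), the broken geodesic through
$$h_2^{2m},\quad 1,\quad h_1^{-2m},\quad g'h_1^{-2m},\quad g',\quad g'h_2^{2m}$$
is a quasi-geodesic with bounded constants. By (H2) and Lemma \ref{chains}(i), both $\bar\sigma_0$ and $g'\sigma_0$ separate its endpoints, in this order. Thus $g'\in p(Y)$. For fixed $m$, the norm $\|g^{-1}g'\|$ is bounded.
\end{proof}

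\begin{claim}\label{hotel}
There is an infinite bar-invariant set $\Lambda_0$ of edges from $+$ to $-$ on which $p$ is bounded and the bar has no fixed point.
\end{claim}

\begin{proof}
For $n\geq m$ let $z_n=h_2^{2m}h_3^nh_1h_3^{-n}h_2^{-2m}$. The word
$$h_1^{2m}\cdot h_2^{2m}\cdot h_3^n\cdot h_1\cdot h_3^{-n}\cdot h_2^{-2m}\cdot h_1^{-2m}$$
spells a quasi-geodesic from $x=h_1^{-2m}$ to $y=z_nx$, with six long runs and bounded constants. As before, $\sigma_0$ and $z_n\bar\sigma_0$ separate $x$ from $y$.

Consider any marker separating $x$ from $y$, with centre $g$. A geodesic joining its two points has one half along $g\langle h_1\rangle$ and the other along $g\langle h_2\rangle$. By bounded overlap, and up to bounded error, the former half lies in the first or sixth run and the latter in the second or fifth. The halves are adjacent, so they lie in the first two runs or in the last two. Comparing cosets gives $g=1$ or $g=z_n$. A marker and its reverse cannot both separate $x$ from $y$. Hence $\sigma_0<z_n\bar\sigma_0$ is a covering pair.

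The elements $z_n$ are distinct conjugates of $h_1$, and none is its own inverse. Let $\Lambda_0$ consist of the corresponding edges and their bars.
\end{proof}

We now fix $m$.

\begin{claim}\label{criterion}
Let $f$ map the paths of $\Gr$ to a normed group, with $f(\bar\pi)\approx f(\pi)^{-1}$ and $f(\pi\pi')\approx f(\pi)f(\pi')$. Suppose that $f\approx\varphi\circ p$ on edges, for a coarse homomorphism $\varphi$ on $G$. Then $f\approx\varphi'\circ p$ on all paths, for a coarse homomorphism $\varphi'$.
\end{claim}

\begin{proof}
If $(x,y)$ has chain $\sigma_1<\cdots<\sigma_n$ with centres $t_1,\ldots,t_n$, put
$$\varphi'(x^{-1}y)=\varphi(x^{-1}t_1)\,f(\sigma_1,\sigma_n)\,\varphi(t_n^{-1}y).$$
If the chain is empty, put $\varphi'(x^{-1}y)=\varphi(x^{-1}y)$.

Take $x,y,z\in G$. If the leg at $x$ is $\sigma_1<\cdots<\sigma_j$, let $x'=t_j$ and $\eta_x=\varphi(x^{-1}t_1)f(\sigma_1,\sigma_j)$. If it is empty, let $x'=x$ and $\eta_x=1$. Do the same at $y$ and $z$. By Lemma \ref{chains}(iv),
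$$\varphi'(x^{-1}y)\approx\eta_x\,\varphi(x'^{-1}y')\,\eta_y^{-1},$$
and similarly for the other two sides. It follows that $\varphi'(x^{-1}y)\varphi'(y^{-1}z)\approx\varphi'(x^{-1}z)$.

Finally, a path $\pi=(\sigma,\sigma')$ is the chain of $(a,b')$. The points $a$ and $b'$ differ from the centres of $\sigma$ and $\sigma'$ by elements of $\{a_0,b_0\}$. So $f(\pi)\approx\varphi'(a^{-1}b')\approx\varphi'(p(\pi))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{groupwords}]
Form $\Gr'$ by adding the elements of $\Lambda$ to $\Gr$ as new edges from $+$ to $-$. Then $\W(Y)$ is the set of paths in $\Gr'$, of length greater than one, which begin and end with new edges. Choose a bijection $\theta:\Lambda\sqcup\Lambda_0\to\Lambda_0$ commuting with the bar. Extending it by the identity gives a graph isomorphism $\theta:\Gr'\to\Gr$. The set $Z=\theta(\W(Y))$ contains $\theta(\lambda)y\theta(\lambda)$ for all $y\in Y$ and $\lambda\in\Lambda$, so it lies over $G$ by means of $p$. We show that $\theta:\W(Y)\to Z$ is an equivalence.

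Let $\varphi$ be a coarse homomorphism on $G$. Then $\varphi p\theta$ satisfies (W1) and (W2), because $p\theta$ is multiplicative and bounded on $\Lambda$. On the edges of $\Gr$ we have $p\theta\approx p$. So Claim \ref{criterion}, applied to $\varphi p\theta$ on the paths of $\Gr$, gives (W3).

Conversely let $f$ be good on $\W(Y)$, with $f(\lambda y\lambda')\approx\varphi(p(y))$. Fix $\lambda\in\Lambda$ and $y_0\in Y$. Complete each path of $\Gr'$ to an element of $\W(Y)$ by putting $\lambda$ or $\lambda y_0$ in front of it and $\lambda$ or $y_0\lambda$ behind it, as its endpoints require. This extends $f$, up to bounded error, to all paths of $\Gr'$. The extension respects the bar up to bounded error. It is also multiplicative up to bounded error: by (W2) we need only check this when a single letter $y\in Y$ is split, and there it holds because $\varphi$ is a coarse homomorphism. On edges of $\Gr$ it is close to $\varphi p$, and on new edges it is bounded. Since $p$ is bounded on $\Lambda_0$, Claim \ref{criterion} applies to $f\theta^{-1}$ and shows that it is good on $Z$.
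\end{proof}

\section{Making the letters peripheral}\label{letters}

In this section we prove the following.

\begin{lemma}\label{peripheral}
Under the hypotheses of Theorem \ref{main}, $\W(G)\cong\W(P_1,\ldots,P_k,1)$.
\end{lemma}

\subsection{Canonical paths}

Let $X$ be the cusped graph. An \emph{axis} is a bi-infinite geodesic joining the fixed points of a loxodromic element. It is \emph{short} if some such element has stable translation length at most $4T$. We choose $T\geq1000\delta$ large enough that a short axis exists.

Every axis contains a point of $G$, and $X$ is locally finite. So up to conjugacy only finitely many maximal cyclic subgroups $C_1,\ldots,C_l$ have short axes. Hence each short axis is uniformly close to a coset $gC_j$ and has uniformly bounded depth. Also, two short axes whose $10\delta$-neighbourhoods have a sufficiently long intersection have the same endpoints. By Section \ref{relative}, $G$ is hyperbolic relative to
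$$\mathcal R=(P_1,\ldots,P_k,C_1,\ldots,C_l).$$

Let $D\geq2T$ be a large integer. A geodesic segment of length $2D$ with midpoint in $G$ is \emph{periodic} if its middle half lies within $10\delta$ of a short axis. For large $D$, the endpoints of every nonperiodic segment form an aperiodic pair.

Indeed, otherwise there are arbitrarily long nonperiodic segments with midpoint $1$ whose endpoints are moved at most $4T$ by a nontrivial element $g$. Such an element moves the whole segment a bounded distance, so we may assume that $g$ is the same for all of them. A subsequence of the segments converges to a bi-infinite geodesic whose ends are fixed by $g$. Thus $g$ is loxodromic and has a short axis. The endpoints of the segments are at bounded distance from this axis, so the long segments are periodic by (H2). This is a contradiction.

There are finitely many nonperiodic segments with midpoint $1$, say $N$ of them. Each gives a family of markers as in Section \ref{markers}, and the centre of a marker is the midpoint of the corresponding segment.

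Consider edge paths in the complete graph with vertex set $G$. The \emph{step} of an edge $(x,y)$ is $x^{-1}y$, and its length is $d(x,y)$. Let $c_j$ replace each edge $(x,y)$ by the path through the centres of the chain of $(x,y)$ in the $j$th family. The \emph{canonical path} $s(x,y)$ is obtained by applying $c_1,\ldots,c_N$ in turn to the edge $(x,y)$, and $s(x,x)$ is the trivial path. The construction commutes with reversal and with the action of $G$.

\begin{claim}\label{near}
Apply any sequence of the operations $c_j$ to an edge $(x,y)$. The vertices of the resulting path lie within $4\delta$ of $[x,y]$, and they occur in order along it. If there is more than one edge, then every edge has length at least $T/2$.
\end{claim}

\begin{proof}
A new vertex is the centre of a marker lying along $[u,u']$, where $(u,u')$ is an edge of the previous path. By (H2) it is within $2\delta$ of $[u,u']$. By Lemma \ref{follow}, the new vertices on this edge are at least $T/2$ from one another and from $u$ and $u'$. So by induction and (H2) they are within $4\delta$ of $[x,y]$, between $u$ and $u'$.
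\end{proof}

\begin{claim}\label{steps}
There is a finite symmetric set $\Omega\ni1$ such that every step of a canonical path lies in
$$Y=\bigcup_{R\in\mathcal R}\Omega R\Omega\setminus\{1\}.$$
For $q\in Y$, the number of edges of $s(1,q)$ is uniformly bounded.
\end{claim}

\begin{proof}
Let $(u,u')$ be an edge of $s(x,y)$. Call a point of $G$ on $[u,u']$ \emph{inner} if it is at least $D+10\delta$ from both ends. We show first that the subsegment of length $2D$ around an inner point is periodic.

Otherwise its endpoints form a marker of some family $j$. The edge $(u,u')$ descends from an edge $(z,z')$ to which $c_j$ was applied. By Claim \ref{near}, (H2) and Lemma \ref{chains}(i), the marker separates $z$ from $z'$. So the inner point is a vertex of $s(x,y)$ lying between $u$ and $u'$, which is impossible.

If there is no inner point, then either $[u,u']$ has bounded length or all but bounded end portions of it lie in one horoball. In both cases the step has the required form.

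Otherwise, around each inner point the geodesic follows a short axis for distance $D/2$ in both directions. Its depth there is bounded independently of $D$. By the shape of geodesics in horoballs, it meets $G$ again on each side within a distance independent of $D$. For large $D$ it follows that consecutive inner points have axes with the same endpoints. It also follows that the first and last inner points are at bounded distance from $u$ and $u'$. So $u$ and $u'$ are at bounded distance from one coset $gC_j$. This proves the first statement.

For the second, it suffices by Claim \ref{near} to show that all vertices of $s(1,q)$ are at bounded distance from $1$ or $q$. If $q\in\Omega P_i\Omega$, this holds because $[1,q]$ is deep in a horoball away from its ends. If $q\in\Omega C_j\Omega$, then away from its ends $[1,q]$ is within $2\delta$ of a short axis. A vertex there would be the midpoint of a nonperiodic segment whose middle half, by (H2), is within $4\delta$ of $[1,q]$. That half would be within $6\delta$ of the axis, a contradiction.
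\end{proof}

Write each $q\in Y$ as $\omega\,\pi(q)\,\omega'$, with $\omega,\omega'\in\Omega$ and $\pi(q)$ in a member of $\mathcal R$. Make these choices compatibly with inversion, and take $\pi(q)=q$ if $q$ itself lies in a member of $\mathcal R$. With the map $\pi$ and with $\bar q=q^{-1}$, the set $Y$ is an alphabet over $\mathcal R$. We identify strings in $Y$ with paths having steps in $Y$, up to translation.

\begin{claim}\label{triangles}
There is $n$ such that every closed path $s(x,y)s(y,z)s(z,x)$ is, up to backtracking, a product of at most $n$ conjugates of closed paths with at most $n$ edges. All steps involved may be taken in $Y$.
\end{claim}

\begin{proof}
By Lemma \ref{chains}(iv), $c_j$ takes the boundary of a triangle to a path which, up to backtracking, is conjugate to a closed path with boundedly many edges. That path is a product of boundedly many conjugates of triangles. By induction on $j$, our closed path is a product of boundedly many conjugates of triangles.

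By van Kampen's lemma it bounds a diagram with boundedly many triangular faces. This diagram is a tree-like union of arcs and boundedly many discs of bounded perimeter. The arcs and the boundaries of the discs consist of edges of the given path. Reading around the diagram gives the required product.
\end{proof}

Call a junction of a path \emph{straight} if both adjacent edges have length at least $T/2$ and the Gromov product of the two neighbouring vertices at the junction is at most $12\delta$. A path is straight if all its junctions are. Canonical paths are straight by Claim \ref{near}.

\begin{claim}\label{subpaths}
Let $x,u,v,y$ occur in this order on a straight path, where $x=u$ and $v=y$ are allowed. Put $h=d(x,\cdot)$. Then $h$ increases strictly along that path and along $s(x,y)$ and $s(u,v)$. Up to boundedly many exceptions, the edges of $s(u,v)$ are those edges of $s(x,y)$ on whose ends $h$ takes values in $[h(u),h(v)]$.
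\end{claim}

\begin{proof}
By (H3), $h$ increases along the straight path, and $(x|v)_u\leq14\delta$. For a vertex $t$ of $s(u,v)$, Claim \ref{near} then shows that $h(t)$ is within $36\delta$ of $h(u)+d(u,t)$. So $h$ increases along $s(u,v)$. In the same way it increases along $s(x,y)$ and along the whole concatenation $s(x,u)s(u,v)s(v,y)$. By Claim \ref{triangles}, these two paths differ as $1$-chains in boundedly many edges. Restrict to the stated range of $h$.
\end{proof}

\subsection{Regrouping}

\begin{proof}[Proof of Lemma \ref{peripheral}]
Let $\Lan$ consist of the letters of $Y$ and all substrings of canonical paths. Let $p(\ell)$ be the product in $G$ of the letters of $\ell$. The image of $p$ is $G\setminus\{1\}$, so the bar has no fixed point and $\Lan$ is an alphabet over $G$. We check the hypotheses of Lemma \ref{regroup}.

Condition (G1) holds because $p$ is multiplicative and $q\approx\pi(q)$ on $Y$.

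For (G2), let $\psi$ be a coarse homomorphism on $F(Y)$, with $\psi(q)\approx\varphi_R(\pi(q))$ on the letters over $R\in\mathcal R$. We first show that $\psi$ is bounded on closed paths with boundedly many edges. Since $R$ has no involutions, we may assume that $\varphi_R$ preserves $1$ and inverses exactly. Apply the maps $\varphi_R$ syllable by syllable on $F(S)*\mathop{*}_{R\in\mathcal R}R$, sending $F(S)$ to $1$. By Lemma \ref{cancel} this gives a coarse homomorphism $\hat\varphi$. Lift each letter to $\hat\omega\,\pi(q)\,\hat\omega'$, using fixed lifts of the elements of $\Omega$. A closed path with boundedly many edges lifts to a product of boundedly many conjugates of relators, by Section \ref{relative}. So $\hat\varphi$ is bounded on the lift, and hence $\psi$ is bounded on the path.

By Claim \ref{triangles}, $\varphi(g)=\psi(s(1,g))$ is therefore a coarse homomorphism on $G$. For a letter $q$ we have $\psi(q)\approx\varphi(q)$, by the second part of Claim \ref{steps}. Let $\ell$ be a subpath of a canonical path, running from $u$ to $v$. By Claim \ref{subpaths}, $\ell$ and $s(u,v)$ share all but boundedly many of their edges, in the same order. So they differ by boundedly many closed paths with boundedly many edges, and $\psi(\ell)\approx\varphi(p(\ell))$. This proves (G2).

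It remains to define the marks. In an arbitrary string, first mark the junctions which are not straight. These divide the path into straight \emph{stretches}. In the stretch from $x$ to $y$, also mark each junction unless both adjacent edges are edges of $s(x,y)$. This rule is compatible with the bar.

A substring with no marked junction is a letter or a subpath of some $s(x,y)$, which gives (M2). Cutting a string affects only one stretch, and Claim \ref{subpaths} applied to its two parts gives (M1). Finally, a substring in $\Lan$ from $u$ to $v$ is straight, so it lies in one stretch, say from $x$ to $y$. By Claim \ref{subpaths}, all but boundedly many of its edges lie in $s(u,v)$, and all but boundedly many of those lie in $s(x,y)$. This gives (M3).

Thus $\W(G)\cong\W(P_1,\ldots,P_k,C_1,\ldots,C_l)$. Lemma \ref{cyclic} and \eqref{trivial} finish the proof.
\end{proof}

\section{Recovering the cusps}\label{cusps}

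In this section we prove the following.

\begin{lemma}\label{ranks}
Let $G=Q_1*\cdots*Q_r$ and $G'=Q_1'*\cdots*Q_{r'}'$ be free products of free abelian groups of finite rank. If $G$ and $G'$ are coarsely isomorphic, then their factors of rank at least $2$ have the same ranks, counted with multiplicity.
\end{lemma}

Let $f:G\to G'$ be a coarse isomorphism with coarse inverse $f'$. A \emph{quasimorphism} is a coarse homomorphism to $\R$. It is at bounded distance from its homogenization, which is a homomorphism on each abelian subgroup \cite[Section 2.2]{Cal}. For $x\in G$ and a quasimorphism $\phi$ on $G'$ put
$$\xi_x(\phi)=\lim_{n\to\infty}\frac{\phi(f(x^n))}{n}.$$
The $n$th term differs from the limit by at most $1/n$ times the defect of $\phi f$. The functional $\xi_x$ is linear in $\phi$, and it is additive in $x$ on each $Q_i$.

Let $\mathcal H_j$ be the space of homomorphisms $G'\to\R$ which vanish on all factors other than $Q_j'$. Write $g=g_1\cdots g_n$ in normal form, and put $g_i=1$ for other values of $i$. Let $\mathcal N$ be the space of functions
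$$\phi(g)=\sum_{i=1}^n\psi(g_{i-m},\ldots,g_{i+m}),$$
where $m$ is arbitrary, $\psi$ is bounded, and $\psi$ changes sign when its arguments are reversed and inverted. These are quasimorphisms by Lemma \ref{cancel}. We call $\mathcal N,\mathcal H_1,\ldots,\mathcal H_{r'}$ the \emph{basic spaces}.

\begin{claim}\label{window}
Let $\phi$ be a quasimorphism on $G'$, and let $\chi$ be the homomorphism which agrees with its homogenization on each factor. There are $\phi_m\in\mathcal N$ such that $\xi_x(\phi)=\xi_x(\chi)+\lim_m\xi_x(\phi_m)$ for all $x\in G$.
\end{claim}

\begin{proof}
We may assume that $\phi$ is homogeneous and vanishes on the factors. Let $\Delta$ be its defect. For an interval $I\subseteq\Z$, let $g_I$ be the product of the $g_i$ with $i\in I$. Put
$$\phi_m(g)=\frac1m\sum_{|I|=m}\phi(g_I).$$
We have $|\phi(g_I)|\leq\Delta\,|I\cap[1,n]|$. Sharing each term equally among the indices in $I\cap[1,n]$ shows that $\phi_m\in\mathcal N$.

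When two normal forms are concatenated, fewer than $m$ intervals cross the join, and each contributes an error of at most $\Delta/m$. Also $\phi_m$ vanishes on the factors. By Lemma \ref{cancel} the defects of the $\phi_m$ are uniformly bounded, and hence so are those of the $\phi_mf$. For fixed $g$ and large $m$, all but $O(n)$ of the intervals meeting $[1,n]$ contain it, so $\phi_m(g)\to\phi(g)$. Since the limits defining $\xi_x(\phi_m)$ converge uniformly in $m$, the claim follows.
\end{proof}

\begin{claim}\label{determinant}
Let $\phi_1$ and $\phi_2$ each belong to a basic space, but not both to the same $\mathcal H_j$. If $x,y\in G$ commute, then
$$\xi_x(\phi_1)\xi_y(\phi_2)=\xi_x(\phi_2)\xi_y(\phi_1).$$
\end{claim}

\begin{proof}
Give $SO(3)$ a bi-invariant Riemannian metric, and take independent $E_1,E_2$ in its Lie algebra. Put $\Phi=\phi_1E_1+\phi_2E_2$. Each of $\phi_1(g)$ and $\phi_2(g)$ is a sum over the syllables of $g$, so $\Phi(g)=\sum_i\Phi_i(g)$. Define
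$$\rho_\epsilon(g)=\exp(\epsilon\Phi_1(g))\cdots\exp(\epsilon\Phi_n(g)).$$
This map preserves inverses. Concatenating normal forms changes boundedly many of the terms, each by $O(\epsilon)$. On each factor $Q_j'$ the map is within $O(\epsilon)$ of a homomorphism, since at most one of $\phi_1,\phi_2$ is unbounded there. By Lemma \ref{cancel}, $\rho_\epsilon$ has defect $O(\epsilon)$. It sends the generators within $O(\epsilon)$ of $1$, so $\rho_\epsilon f$ has defect at most $K\epsilon$ for some $K$.

Fix $t>0$ and an integer $m\geq1$, and let $N=\lfloor t/(m\epsilon)\rfloor$. The elements $\rho_\epsilon f(x^{mN})$ and $\rho_\epsilon f(y^{mN})$ commute up to an error of $2K\epsilon$. The first is within $NK\epsilon\leq Kt/m$ of $(\rho_\epsilon f(x^m))^N$, and this tends to $\exp(t\Phi(f(x^m))/m)$ as $\epsilon\to0$. The same holds for $y$.

Let $\epsilon\to0$ and then $m\to\infty$. We find that the one-parameter subgroups generated by $\xi_x(\phi_1)E_1+\xi_x(\phi_2)E_2$ and $\xi_y(\phi_1)E_1+\xi_y(\phi_2)E_2$ commute. Since $[E_1,E_2]\neq0$, the claim follows.
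\end{proof}

\begin{proof}[Proof of Lemma \ref{ranks}]
Let $Q_i$ have rank at least $2$, and let $x,y\in Q_i$ be independent. For every homomorphism $\chi:G\to\R$ we have $\xi_x(\chi f')=\chi(x)$, and likewise for $y$. So $\xi_x$ and $\xi_y$ are linearly independent. By Claim \ref{window} they remain independent on the sum of the basic spaces.

Hence the vectors $(\xi_x(\phi),\xi_y(\phi))\in\R^2$ are independent for some two elements $\phi$ of basic spaces. By Claim \ref{determinant}, these two elements belong to the same $\mathcal H_j$. For $\phi$ in any other basic space the vector is parallel to both, and so is zero. The index $j$ is determined by either of $x$ and $y$ alone, so it is the same for all such pairs in $Q_i$.

By Claim \ref{window} there is therefore a linear map $M:Q_i\otimes\R\to Q_j'\otimes\R$ with the following property. For $x\in Q_i$ and every quasimorphism $\phi$, the number $\xi_x(\phi)$ is the value at $Mx$ of the homogenization of $\phi|_{Q_j'}$, extended linearly. Taking $\phi=\chi f'$ shows that $M$ is injective, so $Q_j'$ has rank at least $2$.

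The same construction for $f'$ gives an injective linear map $M':Q_j'\otimes\R\to Q_{i'}\otimes\R$ for some $i'$. For every homomorphism $\chi:G\to\R$,
$$\chi(M'Mx)=\xi_x(\chi f')=\chi(x).$$
Thus $i'=i$ and the two ranks are equal. By symmetry, $i\mapsto j$ is a bijection between the factors of rank at least $2$.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{classification} and \ref{absorption}}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{groupwords} and \ref{peripheral}, some set over $G$ is equivalent to $\W(P_1,\ldots,P_k,1)$. The same is true of $P_1*\cdots*P_k*F_2$, which also satisfies the hypotheses of the theorem. So these groups are coarsely isomorphic by Lemma \ref{yoneda}. The last statement follows in the same way from Lemma \ref{independence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $\mathfrak b(G)=\{n_1,\ldots,n_r\}$. By Lemmas \ref{nilpotent}, \ref{independence} and \ref{cyclic}, together with \eqref{trivial},
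$$\W(P_1,\ldots,P_k,1)\cong\W(\Z^{n_1},\ldots,\Z^{n_r},1).$$
As in the previous proof, $G$ is coarsely isomorphic to $\Z^{n_1}*\cdots*\Z^{n_r}*\Z*\Z$. So $\mathfrak b(G)$ determines the coarse isomorphism class of $G$. Lemma \ref{ranks} gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorption}]
The group $G*F_2$ is hyperbolic relative to $G$. By Lemma \ref{peripheral} and \eqref{trivial} we have $\W(G*F_2)\cong\W(G,1)\cong\W(G)$. Apply Lemma \ref{groupwords} to both groups, and then Lemma \ref{yoneda}.
\end{proof}

\end{document}
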